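# The I/O complexity of fast matrix multiplication under recomputation and reassociation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the tight I/O bound Ω((n/√M)^{ω₀} M) for every recursive square matrix multiplication algorithm of exponent ω₀ that has no redundant products, with unlimited recomputation. Among fast algorithms, this was known only for 2×2 base cases. For rectangular algorithms, we show that recomputation can save a polynomial factor. For Strassen's algorithm, we prove the tight bound for every circuit that forms its scalar products, however the additions are organized. Finally, we characterize exactly the optimal I/O exponent of any recursive bilinear algorithm under reassociation, and that of matrix multiplication over all arithmetic circuits.

## 1. Introduction

Elango et al. [2] obtain composable I/O lower bounds by forbidding recomputation. They ask when recomputation changes the answer, how to account for reordering associative operations, and how to obtain matching upper bounds. We address these questions for fast matrix multiplication and other recursive bilinear algorithms.

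### Model

Fix any field. A *circuit* is a DAG in which each non-input vertex has at most two predecessors and computes an affine combination or a product of them. Every vertex has a path to an output.

A *schedule* is a play of the red–blue pebble game [1] with M red pebbles, where red means in cache and blue means in slow memory. Its I/O is the number of loads and stores. Recomputation is allowed unless stated otherwise. Upper bounds assume that M exceeds a constant depending on the algorithm. Logarithms are to base 2 by default.

A *scheme* with q products computes

(x,y) ↦ Σ_{j=1}^q u_j(x) v_j(y) w_j,

where the linear forms u_j, v_j and the vectors w_j are nonzero and span their respective spaces. It is *irredundant* if the forms u_j⊗v_j are linearly independent. In a redundant scheme, some product is a linear combination of the others and can be deleted.

An ⟨a,b,c;q⟩ scheme multiplies an a×b matrix by a b×c matrix. Applying it to blocks for t levels, with fixed circuits for its linear maps, gives its *recursive circuit*. This has q^{t−k} calls of height k, each multiplying an a^k×b^k matrix by a b^k×c^k matrix.

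The scalar products of the t-th power of any scheme are indexed by words J∈[q]^t. We write u_J = u_{J₁}⊗…⊗u_{J_t}, and likewise v_J and w_J.

### Best previous results

For a ⟨d,d,d;q⟩ scheme with d≥2, put ω₀=log_d q. The depth-first schedule uses O((n/√M)^{ω₀}M) I/Os and no recomputation.

- **Without recomputation**, matching lower bounds are due to Ballard, Demmel, Holtz and Schwartz [3] under a connectivity assumption, and to Scott, Holtz and Schwartz [4] when no nontrivial linear combination is reused. Scott's thesis [4] extends the latter method. Rectangular schemes are treated in [8].
- **With recomputation**, matching bounds are known for classical multiplication [1], Strassen's algorithm (Bilardi and De Stefani [5]), other 2×2 schemes (Nissim and Schwartz [6]), and hybrids of these (De Stefani [7]). The proofs for fast algorithms use special properties of 2×2 encoders. To my knowledge, general and rectangular base cases were open.
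- **With additions reorganized arbitrarily** [9], the best bound for Strassen's algorithm is Ω(n^{log 7}/M^{log 3−1}), due to Ju, Zhang and Solomonik [10]. It assumes no recomputation and is a factor M^{0.18…} below the upper bound.
- **Over all circuits**, I know of no earlier characterization of the I/O exponent.

### New results

**Theorem 1 (all square schemes).** Take an irredundant ⟨d,d,d;q⟩ scheme, n=d^t and M≤n². Let r be the least power of d with r²≥M. Suppose a circuit has among its vertices the entries of the results of all recursive calls of size r. Then every schedule makes at least

(1/6)(n/r)^{ω₀} r² ≥ (d²/(6q)) (n/√M)^{ω₀} M

loads. In particular, the recursive circuit has I/O complexity Θ((n/√M)^{ω₀}M), with or without recomputation.

Section 2 also covers non-uniform recursion, parallel machines, and multiplications inside larger programs.

**Theorem 2 (recomputation helps rectangular schemes).** Take an irredundant ⟨a,b,c;q⟩ scheme with 2≤b<a≤c, and let M≤b^{2t}. Put g(z)=log(q/(ac))/log z. The I/O complexity of the recursive circuit is

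O(q^t/M^{g(bc)}) and Ω(q^t/M^{g(b²)}).

Without recomputation it is Θ(q^t/M^{g(ac)}) whenever the decoding graph, which leads from the products to the outputs, is connected [8, Theorem 1]. Since g(bc)>g(ac), recomputation saves a polynomial factor for all such schemes. The Hopcroft–Kerr ⟨3,2,3;15⟩ scheme is an example.

**Theorem 3 (Strassen's products alone force the bound).** Let n=2^t and M≤n². If a circuit contains the 7^t multiplications u_J(A)·v_J(B) of Strassen's algorithm, then every schedule makes at least (n/√M)^{log 7} M loads.

For a general scheme, a *reassociation* of its t-th power is any circuit that forms the u_J(x) and v_J(y) by linear gates, multiplies them to obtain m_J, and applies linear gates realizing the map (m_J) ↦ Σ m_J w_J. Let Q_re(t,M) be the least I/O over all reassociations and all schedules that perform each multiplication once.

Call α∈[0,1]^q *u-admissible* if Σ_{j∈I} α_j ≤ 1 whenever (u_j)_{j∈I} is linearly independent. For a distribution π on [q], let R_π(μ) be the infimum of the mutual information I(P;Z) subject to the following conditions:

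- P has law π.
- Z=(α,β,γ) is a finitely valued random triple of u-, v- and w-admissible vectors.
- E log(1/α_P), E log(1/β_P) and E log(1/γ_P) are all at most μ.

**Theorem 4 (every bilinear scheme).** Let N be the largest of the three dimensions of a scheme, and let 0<μ<log N. With R(μ)=sup_π R_π(μ),

Q_re(t, ⌈2^{μt}⌉) = 2^{(μ+R(μ)+o(1))t}.

Finally, let Q*(n,M) be the least I/O over *all* circuits for n×n matrix multiplication, and let ω be the exponent of matrix multiplication. For a point φ of Strassen's asymptotic spectrum (see Section 6), define ω_φ by φ(⟨n,n,n⟩)=n^{ω_φ}. Let σ_φ be the supremum of log_d φ(T) over all d≥2 and all nonzero d×d×d tensors T.

**Theorem 5 (all algorithms).** For 0<μ<2, we have Q*(n,⌈n^μ⌉)=n^{e(μ)+o(1)}, where

e(μ) = μ + max_φ (ω_φ − μσ_φ).

Moreover, Q*(n,M) ≥ n^ω/(8M^{2ω/3−1}) for all M≤n². The familiar upper bound n^ω/M^{ω/2−1} has the optimal exponent if and only if some φ has ω_φ=ω and σ_φ=ω/2.

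## 2. An algebraic bound on dominators

We use the segments of Hong and Kung [1] and, like Bilardi and De Stefani [5], count outputs of subproblems. The analysis of encoder graphs is replaced by truncation at degree two, a device from Strassen [12]. In this section circuits may also divide.

A set D *dominates* a vertex v if every path from an input to v meets D. For a segment of a schedule, let D consist of the vertices that are red at its start, together with those that are blue at its start and are loaded during it. By induction on time, D dominates every vertex that is red during the segment. We call D the segment's dominator.

A schedule with Q≥M loads can be cut into at most Q/M segments whose dominators have size at most 2M. To do so, allow 2M loads in the first segment, which starts with an empty cache, and M in each later one.

Now substitute arbitrary formal power series in two sets of variables x, y for the inputs, in such a way that every divisor has nonzero constant term. Each vertex v becomes a power series. Let v_x, v_y and v_xy be its parts of bidegree (1,0), (0,1) and (1,1).

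**Lemma 6.** Let E, F and W be the spans of the z_x, the z_y and the z_xy, respectively, over z∈D. If D dominates v, then

v_x+v_y ∈ span{z_x+z_y : z∈D} and v_xy ∈ W + E⊗F.

*Proof.* The series with these two properties form a vector space containing the constants and D. Each has f_x∈E and f_y∈F.

This space is closed under products. The linear part of fg is f₀(g_x+g_y)+g₀(f_x+f_y), and

(fg)_xy = f₀ g_xy + g₀ f_xy + f_x g_y + g_x f_y.

It is also closed under inverses. If f₀=1, then 1/f has linear part −f_x−f_y, and (1/f)_xy = −f_xy + 2f_x f_y.

Every vertex dominated by D is obtained from D by these operations. ∎

Let X=(x_ik) be a matrix of distinct variables with r columns, and Y=(y_kj) one with r rows. Their other dimensions are arbitrary. Let 𝓛 be the linear span of the entries of XY.

**Lemma 7.** For any spaces E and F of linear forms in x and y respectively,

dim(𝓛 ∩ (E⊗F)) ≤ (dim E)(dim F)/r².

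*Proof.* Let E₀ be the space of vectors λ such that Σ_i λ_i x_ik ∈ E for every k. Then E contains r copies of E₀ in disjoint sets of variables, so dim E₀ ≤ (dim E)/r. Define F₀ in the same way.

An element of 𝓛 has the form f = Σ_{i,j} Λ_ij Σ_k x_ik y_kj. If f∈E⊗F, then the coefficient of each y_kj, namely Σ_i Λ_ij x_ik, lies in E. So every column of Λ lies in E₀. Similarly, every row lies in F₀. Hence Λ∈E₀⊗F₀. ∎

**Proposition 8.** Suppose a circuit has ρ vertices, called *targets*, whose xy-parts are linearly independent elements of 𝓛. Then a set D dominates at most |D|+|D|²/r² targets, and every schedule makes at least ρ/(2+4M/r²) loads.

*Proof.* Let L⊆𝓛 be the span of the xy-parts of the targets dominated by D. By Lemma 6, L⊆W+E⊗F, where each of W, E, F has dimension at most |D|. By Lemma 7,

dim L − |D| ≤ dim(L∩(E⊗F)) ≤ |D|²/r².

Every target is red at some time. If there are Q≥M loads, segmenting gives ρ ≤ (Q/M)(2M+4M²/r²). If Q<M, treating the schedule as one segment gives ρ ≤ Q+Q²/r² ≤ Q(1+M/r²). ∎

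**Proof of Theorem 1.** Write r=d^k. Stack all r×r blocks A_α of A vertically to form X. Place all r×r blocks B_β of B side by side to form Y. Then XY contains every block product A_αB_β.

The call indexed by J∈[q]^{t−k} computes

(Σ_α u_J(α)A_α)(Σ_β v_J(β)B_β).

Its (i,j) entry is the element of 𝓛 with coefficient matrix (u_J⊗v_J)⊗(e_i⊗e_j). Tensor products of independent families are independent, so irredundancy makes all these entries linearly independent.

Apply Proposition 8 with ρ=q^{t−k}r² and r²≥M. The second inequality in the theorem follows from r<d√M. ∎

### Further consequences

**Non-uniform recursion.** Let each call choose its own irredundant ⟨d,d,d⟩ scheme from a finite list, which may include the classical scheme. If there are H calls of size r, the I/O complexity is Θ(Hr²).

Indeed, if (f_j) is independent and each family (g_{jl})_l is independent, then (f_j⊗g_{jl}) is independent. So the lower bound applies unchanged. The depth-first schedule matches it, because each call has more than d² children and the total size of a level therefore shrinks geometrically toward the root.

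**Parallel machines.** Suppose each of p processors receives at most K words. With local memory M, each processor's run splits into at most K/M+1 segments, and each segment produces at most 6M targets. Hence

K ≥ (n/r)^{ω₀} r²/(6p) − M.

Now let memory be unlimited, let each processor start with at most K₀ inputs, and assume 2p≤q^t. Take the least j with q^j≥2p, and use the calls of size r=n/d^j. Some processor computes at least 2r² targets, so Proposition 8 gives

K+K₀ ≥ r² ≥ n²/(d²(2p)^{2/ω₀}).

Neither bound assumes balanced work.

**Multiplications inside larger programs.** The bound holds in any program whose inputs can be specialized so that the operands of the multiplication become independent variables.

For example, consider LU factorization without pivoting that divides only by pivots and computes L₂₁U₁₂ by an irredundant scheme. Substitute the matrix with block rows (I, B) and (A, AB+I). All pivots become 1, while L₂₁=A and U₁₂=B. So the factorization obeys the bound of Theorem 1, with recomputation.

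## 3. Rectangular schemes

**Proof of Theorem 2.** First, q>ac. The ac outputs are independent and lie in the span of the products. If q=ac, every product would be a combination of outputs. But a nonzero combination of outputs is a bilinear form of rank at least b≥2.

*Upper bound.* Take the largest k with 3(bc)^k≤M. Outside the calls of height k, evaluate each gate by loading its operands and storing its result. Since q>ac, this costs

O(Σ_{h>k} q^{t−h}(ac)^h) = O(q^{t−k}(ac)^k).

For a call of height k, load both operands and keep them in cache. They occupy at most 2M/3 words. The call's circuit has fan-in two and depth O(k). So any one output can be evaluated as a formula, recomputing shared values, with O(k)=O(log M) additional words and no I/O. Evaluate and store the (ac)^k outputs one at a time.

The total is O(q^{t−k}(ac)^k) = O(q^t/M^{g(bc)}).

*Lower bound.* Take the least k with b^{2k}≥M, and put r=b^k. Stack the a^k×r blocks of A and the r×c^k blocks of B as before. Proposition 8 applies with ρ=q^{t−k}(ac)^k, giving Ω(q^t/M^{g(b²)}). ∎

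**Example.** Here is a form of the Hopcroft–Kerr scheme [13]. For a row (s,s′), put (f₁,f₂,f₃)=(s, s′, −s−s′). For a column (z,z′), put (h₁,h₂,h₃)=(−z′, z, z′−z). For every cyclic shift (i,j,k) of (1,2,3), their inner product is f_i h_j − f_j h_i.

Let A_i be the rows of A and B_i the columns of B. For each cyclic shift, form five products:

- S_i = f_j(A_i) h_k(B_i) and T_i = f_k(A_i) h_j(B_i);
- E_k = (f_j(A_i)−f_i(A_j)) (h_j(B_i)−h_i(B_j));
- F_k = f_i(A_i+A_j) h_j(B_i+B_j) and G_k = f_j(A_i+A_j) h_i(B_i+B_j).

Then

C_ii = S_i−T_i, C_ij = E_k+F_k+T_i+T_j, C_ji = −(E_k+G_k+S_i+S_j).

These formulas show that the decoding graph is connected. In a linear relation among the products, the terms in (A_i,B_j) and (A_j,B_i) force the coefficients of E_k, F_k and G_k to vanish. The remaining six products are independent, so the scheme is irredundant.

Its I/O complexity is therefore Θ(15^t/M^{0.232…}) without recomputation. With recomputation it is O(15^t/M^{0.285…}) and Ω(15^t/M^{0.368…}).

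## 4. Strassen's products

For G⊆[q]^t, let rk_u(G) = dim span{u_J : J∈G}. The next lemma converts ranks into weights and back.

**Lemma 9.**

(a) For nonempty G, one can assign a u-admissible vector α^p to each proper prefix p of a word of G so that, for every J∈G,

∏_{i=1}^t α^{J_{<i}}_{J_i} = 1/rk_u(G).

(b) If α¹,…,α^t are u-admissible, then the set {J : ∏_i α^i_{J_i} ≥ 1/ρ} has u-rank at most ρ.

*Proof.* (a) Let G_p be the set of suffixes that complete p to a word of G. The empty set has rank 0, and the set containing only the empty word has rank 1. Put

α^p_j = rk_u(G_{pj})/rk_u(G_p).

If (u_j)_{j∈I} is independent, then the spaces u_j⊗span(G_{pj}), for j∈I, form a direct sum inside span(G_p). This proves admissibility, and the product telescopes.

(b) For each i, choose a basis I_i⊆[q] greedily in decreasing order of α^i. Every u_j is a combination of basis vectors of weight at least α^i_j. So every u_J in the given set is a combination of vectors u_K with K∈I₁×…×I_t and product weight at least 1/ρ. The total weight of I₁×…×I_t is at most 1, so there are at most ρ such K. ∎

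Strassen's forms are as follows.

| j | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| u_j | A₁₁+A₂₂ | A₂₁+A₂₂ | A₁₁ | A₂₂ | A₁₁+A₁₂ | A₂₁−A₁₁ | A₁₂−A₂₂ |
| v_j | B₁₁+B₂₂ | B₁₁ | B₁₂−B₂₂ | B₂₁−B₁₁ | B₂₂ | B₁₁+B₁₂ | B₂₁+B₂₂ |

Each side has three vectors spanning only two dimensions, so an argument using one side alone cannot beat the exponent log 3. We use the fact that the dependent triples of the two sides differ.

Put τ=log₄7 and θ=τ/2, so that θ<1<τ.

**Lemma 10.** If α is u-admissible and β is v-admissible, then Σ_j (α_jβ_j)^θ ≤ 1.

*Proof. Step 1: intersections.* We have

u₁ = u₃+u₄ = u₂−u₆ = u₅−u₇, v₁ = v₂+v₅ = v₆−v₃ = v₇−v₄.

So each side splits {2,…,7} into three pairs, and the two sides have no pair in common. On either side, index 1 together with one index from each pair is a basis.

It follows that a set of rank k has at most 2k−1 elements. For k≥2, equality holds only for index 1 together with k−1 whole pairs. For k=2 and k=3, no set has this form on both sides. Therefore a set of u-rank k and a set of v-rank l share at most κ_kl elements, where κ has rows

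(1,1,1,1), (1,2,3,3), (1,3,4,5), (1,3,5,7).

*Step 2: level sets.* Let x₁≥…≥x₄ be the weights of a greedy basis for α, so Σx_k≤1. Put a_k=x_k^θ and a₅=0. For a_{k+1}≤s<a_k, the set {j : α_j^θ>s} has u-rank k. Define y_l and b_l from β in the same way.

Integrating the size of the intersection of the two level sets over both thresholds gives

Σ_j (α_jβ_j)^θ ≤ Σ_{k,l} κ_kl (a_k−a_{k+1})(b_l−b_{l+1}) = a₁b₁ + (a₂,a₃,a₄) K (b₂,b₃,b₄)ᵀ,

where K has rows (1,1,0), (1,0,1), (0,1,1).

The symmetric matrix K has eigenvalue 2 on (1,1,1), and eigenvalues ±1 on the orthogonal complement. By Cauchy–Schwarz in an eigenbasis, the right side is at most √(Ψ(x)Ψ(y)), where

Ψ(x) = Σ_{k=1}^4 x_k^τ + (x₂^θ+x₃^θ+x₄^θ)²/3.

By homogeneity, it remains to prove Ψ≤1 on the simplex x₁≥…≥x₄≥0, Σx_k=1.

*Step 3: two convex majorants.* The function ν=(x₂^θ+x₃^θ+x₄^θ)^{1/θ} is concave and homogeneous of degree one, so it lies below each of its tangent linear forms. The last term of Ψ is ν^τ/3.

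Use the tangents at (1,1,1) and at (2,2,1). At the second point the gradient is (1.504…, 1.504…, 1.849…). This bounds Ψ by each of the convex functions

Ψ₁(x) = Σ x_k^τ + 3((x₂+x₃+x₄)/3)^τ,

Ψ₂(x) = Σ x_k^τ + (1.51x₂+1.51x₃+1.86x₄)^τ/3.

The simplex has vertices p₁,…,p₄ listed below. The point p* lies on the edge p₃p₄, so the simplex is the union of conv(p₁,p₂,p*,p₄) and conv(p₁,p₂,p*,p₃).

| point | Ψ₁ | Ψ₂ |
|---|---|---|
| p₁=(1,0,0,0) | 1 | 1 |
| p₂=(1,1,0,0)/2 | <0.999 | <0.981 |
| p₃=(1,1,1,0)/3 | not needed | <0.979 |
| p₄=(1,1,1,1)/4 | 7/4^τ=1 | not needed |
| p*=(2,2,2,1)/7 | <0.983 | <0.978 |

By convexity, Ψ₁≤1 on the first piece and Ψ₂≤1 on the second. ∎

**Proof of Theorem 3.** Let G⊆[7]^t be nonempty, and take the vectors α^p and β^p of Lemma 9(a). Applying Lemma 10 to the last letter, then the preceding one, and so on, gives

Σ_{J∈G} ∏_i (α^{J_{<i}}_{J_i} β^{J_{<i}}_{J_i})^θ ≤ 1.

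Every summand equals (rk_u(G) rk_v(G))^{−θ}. Hence

**|G| ≤ (rk_u(G) · rk_v(G))^{τ/2}.**

All 2n² inputs must be loaded, so there are Q≥M loads. Cut the schedule into at most Q/M segments as in Section 2, and let G be the set of products formed in one segment.

By the first assertion of Lemma 6, their operands span at most 2M dimensions. Forms in A are independent of forms in B, so rk_u(G)+rk_v(G)≤2M. Thus |G|≤M^τ, and 7^t ≤ (Q/M)M^τ. ∎

Theorem 3 does not extend to every irredundant scheme. Tensor Strassen's scheme with the classical 2×2 scheme to obtain a ⟨4,4,4;56⟩ scheme. By Theorem 1, its recursive circuit needs Θ(56^t/M^{0.451…}) I/Os. Running all t Strassen levels first, followed by tiled classical multiplication, forms the same products with O(56^t/√M) I/Os for M≤4^t. Theorem 4 determines this gain for every scheme.

## 5. Proof of Theorem 4

Lemma 9 turns scheduling into lossy source coding. We then follow the standard converse and type-covering arguments of rate–distortion theory [14].

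The function R_π is finite for μ≥0, since all three weight vectors may be taken to be the indicator of P. It is convex, because mutual information is convex in the conditional law of Z. Hence it is continuous for μ>0.

Put M=⌈2^{μt}⌉.

**Lower bound.** A schedule has Q≥N^t≥M I/Os. Cut it into h≤2Q/M segments of at most M I/Os each. Let G_s be the set of products formed in segment s.

As in [9], all three ranks of G_s are at most 2M. For u and v this follows from Lemma 6. For w, regard the m_J as independent variables. Those with J∈G_s affect the output only through the at most 2M values stored during the segment or red at its end. So the linear map (m_J)_{J∈G_s} ↦ Σ m_J w_J has rank at most 2M.

Draw J with independent letters of law π, and let S be the segment containing it. Let Z_i be the triple that Lemma 9(a), applied to G_S, assigns to the prefix J_{<i}. Let ι be an independent uniform element of [t]. Then

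log h ≥ I(J;S) = Σ_i I(J_i; S,J_{<i}) ≥ Σ_i I(J_i;Z_i) ≥ t·I(J_ι;Z_ι).

By the product formula of Lemma 9(a), each of the three expectations for the pair (J_ι,Z_ι) is at most log(2M)/t ≤ μ+2/t. Hence log h ≥ t R_π(μ+2/t). Let t→∞, and then take the supremum over π.

**Upper bound.** Fix ε>0. There is a finite set 𝒵 of admissible triples with positive entries such that every admissible triple is entrywise at most 2^ε times some member of 𝒵. To construct it, mix in a little of the vector (1/q,…,1/q) and round down to a fine grid. Replacing Z by its approximation does not increase I(P;Z), and it raises each expectation by at most ε.

Let ℓ be large, and let π be a type (an empirical distribution) of words of length ℓ. Round a nearly optimal joint law on [q]×𝒵 to a joint type with marginal π. By uniform continuity, we may assume that it has mutual information I≤R(μ)+ε and expectations at most μ+2ε.

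A uniformly random word z∈𝒵^ℓ of the corresponding marginal type has this joint type with a fixed word of type π with probability at least 2^{−ℓI−O(log ℓ)}. By a union bound, some 2^{ℓI+O(log ℓ)} words z therefore cover all words of type π. By Lemma 9(b), the words covered by one z have all three ranks at most 2^{(μ+2ε)ℓ}.

There are only polynomially many types. So we can fix ℓ and a partition of [q]^ℓ into at most 2^{(R(μ)+2ε)ℓ} classes, each with all three ranks at most 2^{(μ+2ε)ℓ}.

Take the largest k with 2^{(μ+2ε)ℓk}≤M/4. Then 0 ≤ t−kℓ ≤ 2εt/μ+O(1). Partition [q]^t into Cartesian products of k classes and t−kℓ singletons. This gives H≤2^{(R(μ)+O(ε))t} tiles, each with all three ranks at most M/4. Give the three spans of each tile their tensor-product bases. The algorithm has three stages.

1. Evaluate the basis forms of all tiles on x and on y. Each of these two maps is a Kronecker product of fixed matrices with at least as many rows as columns. Applying one factor at a time (Yates's method) takes O(tHM) gates, and hence O(tHM) I/Os.
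2. For each tile, load its basis values. Form each u_J(x) and v_J(y) by a running sum, multiply them, and accumulate m_J w_J in the tile's w-basis. Store the accumulators. This fits in cache and costs O(M) I/Os per tile.
3. Combine all the accumulators into the output. This is again a Kronecker product and costs O(tHM) I/Os.

Letting ε→0 completes the proof. ∎

## 6. Proof of Theorem 5

For tensors, write S≤T if S is obtained from T by linear maps on its three factors. Let ⟨H⟩ denote H independent scalar products. A *spectral point* φ is a nonnegative function on tensors that is monotone under ≤, additive under ⊕, multiplicative under ⊗, and satisfies φ(⟨H⟩)=H. The three flattening ranks are examples.

We use the following results of Strassen [11].

- The spectral points form a compact space on which each map φ↦φ(T) is continuous.
- If φ(S)≤φ(T) for all φ, then S^{⊗k} ≤ ⟨2^{o(k)}⟩⊗T^{⊗k}.
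- φ(⟨n,n,n⟩)=n^{ω_φ} for all n, and max_φ ω_φ=ω.

The tensor ⟨n,n,n⟩ has format n²×n²×n². Also, as Strassen observed, every d×d×d tensor is a restriction of each of ⟨d,d,1⟩, ⟨d,1,d⟩ and ⟨1,d,d⟩, whose tensor product is ⟨d²,d²,d²⟩. Hence

ω_φ/2 ≤ σ_φ ≤ 2ω_φ/3 ≤ 2. (1)

The function σ_φ is a supremum of continuous functions of φ. So ω_φ−μσ_φ is upper semicontinuous and attains its maximum, which we call s. A flattening rank shows that s≥2−μ.

**Lower bound.** A schedule has Q≥n²≥M I/Os. Cut it into h≤2Q/M segments of at most M I/Os each.

For segment i, let D_i be its dominator, and let E_i, F_i be as in Lemma 6. Let O_i be the set of vertices stored during the segment or red at its end. Both D_i and O_i have at most 2M elements.

By Lemma 6, for each v∈O_i we can write v_xy as a form b_{i,v}∈E_i⊗F_i plus a combination of the xy-parts of D_i. Every vertex of D_i is either an input, whose xy-part is zero, or belongs to an earlier O_j. Every output belongs to some O_i. By induction, every entry of AB lies in the span of all the forms b_{i,v}.

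The list (b_{i,v})_{v∈O_i} is a tensor T_i with all three dimensions at most 2M. We have shown that ⟨n,n,n⟩ ≤ T₁⊕…⊕T_h. Applying φ gives n^{ω_φ} ≤ h(2M)^{σ_φ}, so

Q ≥ n^{ω_φ} M^{1−σ_φ}/8.

This proves the lower bound on the exponent. Choosing φ with ω_φ=ω and using (1) gives Q ≥ n^ω/(8M^{2ω/3−1}).

**Upper bound.** Fix ε>0. For each φ there is a nonzero d×d×d tensor T with

ω_φ − μ log_d φ(T) < s+ε.

This is an open condition on φ. By compactness, finitely many tensors T₁,…,T_L, of sides d₁,…,d_L, suffice for all φ.

For a large integer m, let k_l be the largest integer with L·d_l^{k_l} ≤ m^μ. Put T=⊕_l T_l^{⊗k_l}. Its dimensions are at most m^μ.

Given φ, choose an index l that serves it, and put ξ=log_{d_l}φ(T_l)∈[0,2]. Then

φ(T) ≥ (m^μ/(L d_l))^ξ ≥ m^{ω_φ−s−ε}/(L d_l)².

So for m large enough, φ(⟨⌊m^{s+2ε}⌋⟩⊗T) ≥ φ(⟨m,m,m⟩) holds for every φ. Strassen's duality now gives a fixed power n₁ of m and a restriction

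⟨n₁,n₁,n₁⟩ ≤ ⟨H⟩⊗T′,

where H≤n₁^{s+3ε} and the dimensions of T′ are at most n₁^μ.

Take the j-th tensor power of this restriction, with j maximal subject to 3n₁^{μj}≤M. It multiplies matrices of side n₁^j=Θ(n) using H^j evaluations of T′^{⊗j} and three Kronecker powers of fixed linear maps.

Each evaluation costs O(M) I/Os: keep both arguments in cache and compute the outputs one at a time from their defining sums. Since s+μ≥2, Yates's method evaluates the three linear maps with O(j·n₁^{(s+μ+3ε)j}) I/Os. A constant number of such multiplications gives the n×n product. Letting ε→0 proves that e(μ)=μ+s.

**The criterion.** By (1),

ω_φ−μσ_φ ≤ ω_φ(1−μ/2) ≤ ω(1−μ/2).

Equality holds throughout exactly when σ_φ=ω_φ/2 and ω_φ=ω. ∎

## 7. What remains open

Theorem 2 leaves a gap between g(bc) and g(b²), and it does not classify the other rectangular shapes. Theorem 5 is an exact characterization but not a numerical evaluation. Evaluating e(μ) as μ→0 would determine ω, and I do not know whether the theorem's final criterion holds.
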